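\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\rm (\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\wick}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}

\title{A martingale construction of the invariant measure and the flow of the $\Phi^4_3$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albeverio and Kusuoka obtained a flow and an invariant measure for the $\Phi^4_3$-model on the torus by proving the tightness of the stationary solutions of Fourier-truncated stochastic quantization equations.
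We give a short proof of their theorem, for every coupling constant and with the smaller state space $B_{\infty,\infty}^{-1/2-\varepsilon}$.
Time reversal reduces the theorem to a Gaussian bound on the Laplace transforms of the approximating measures.
We prove this bound in the variational setting of Barashkov and Gubinelli, by freezing the field at frequency $2^{3j/5}$ when frequency $2^j$ is treated.
Independence and H\"older's inequality then replace paracontrolled calculus and the regularity estimates for stochastic diagrams.
\end{abstract}

{\bf AMS Classification Numbers:} 81T08, 81S20, 60H15, 60G44

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short and complete proof of the theorem of S.~Albeverio and S.~Kusuoka \cite{AK} on the existence of a stationary flow for the $\Phi^4_3$-model on the torus.
We begin by recalling the problem and the methods which have been applied to it.

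The $\Phi^4_3$-measure is formally the perturbation of the free field in three dimensions by a quartic interaction.
Since the free field is not a function, one cuts off the high frequencies in the interaction, adds two divergent mass counterterms, and looks for bounds which are uniform in the cut-off.
Such bounds were first obtained by J.~Glimm and A.~Jaffe \cite{Gl, GJ} and J.~Feldman \cite{Fe}.
For lattice cut-offs and weak coupling, a much shorter proof by correlation inequalities was found in \cite{BFS}.

Following G.~Parisi and Y.~S.~Wu \cite{PW}, one may also view the measure as the equilibrium of the formal equation
\begin{equation}\label{eq:formal}
dX_t = dW_t-(-\triangle+m_0^2)X_t\,dt-\lambda (X_t^3-\infty\cdot X_t)\,dt .
\end{equation}
Local solutions were constructed by regularity structures \cite{Ha} and by paracontrolled distributions \cite{GIP, CC}, and global bounds were proved in \cite{MW, MoW}.
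In \cite{AK} the equation is approximated by finite-dimensional ones, whose solutions $X^N$ start from equilibrium.
The main result there, Theorem 4.19, says that the laws of the $X^N$ are tight on $C([0,\infty);B_{4/3,\infty}^{-1/2-\varepsilon})$, and that every limit process has an invariant measure with a finite second moment in $B_{2,\infty}^{-1/2-\varepsilon}$.
The integrability indices were improved in \cite{Ku}, and a related construction on ${\mathbb R}^3$ from lattice approximations was given in \cite{GH}.

Two later works simplified the subject considerably.
A.~Jagannath and N.~Perkowski \cite{JP} solved (\ref{eq:formal}) by a multiplicative transformation, Schauder estimates, paraproduct estimates and the maximum principle.
They take from \cite{CC, MWX} the construction, in Besov spaces, of the renormalized products of the Ornstein-Uhlenbeck process.
N.~Barashkov and M.~Gubinelli \cite{BG} treated the measure directly by the variational formula of Bou\'e and Dupuis (see also \cite{CGW}).
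Their proof too requires paraproducts, commutator estimates and Besov bounds for a list of renormalized products.

The proof given here needs none of these estimates. It has two steps.
The first is the bound
\begin{equation}\label{eq:introbound}
\int e^{\langle\phi,h\rangle}\mu_N(d\phi)\leq Ce^{\langle h,\cC h\rangle}
\end{equation}
for the approximating measures $\mu_N$, where $\cC$ is the free covariance and $C$ does not depend on $N$ or $h$ (Theorem \ref{thm:laplace}).
We reveal the free field one dyadic shell at a time, and expand the contribution of the shell of frequency $2^j$ around the field cut off at the much lower frequency $2^{3j/5}$.
This frequency is high enough for the remainder to be summable by H\"older's inequality.
On the other hand, the field below it is independent of the Gaussian modes above it, so the main terms can be computed exactly, and one of them cancels the second counterterm.
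Only Lebesgue norms occur in this step.
In the second step, reversibility shows that an increment of $X^N$ is half the difference of two Brownian increments.
Together with (\ref{eq:introbound}) and Kolmogorov's criterion this gives tightness (Theorem \ref{thm:main}), without any estimate of the nonlinear term of the equation.

\begin{rem}
Let us say which ideas are borrowed.
\begin{enumerate}
\item The closest earlier work is \cite{BG}.
From it we take the use of the variational formula along a filtration of scales, and the completion of the square by a change of drift built from the Wick cube and from the Wick square times a low-frequency part of the shift.
Our contribution is to freeze the field at a power of the running frequency, and to use the resulting independence in place of paracontrolled analysis.
Widely separated cut-offs as such are an old device, going back to \cite{Gl, GJ}.
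\item The second step is the forward-backward decomposition of T.~Lyons and W.~Zheng \cite{LZ}.
It is a standard route to tightness for symmetric diffusions, and was applied to singular SPDEs in \cite{GuJa}.
\item No result on the $\Phi^4_3$-model is used in the proofs.
Besides textbook stochastic calculus, we rely only on the general facts recalled at the beginning of Section \ref{sec:spaces} and in the Appendix.
\end{enumerate}
\end{rem}

The paper is arranged as follows.
Section \ref{sec:spaces} fixes the notation and proves one estimate for the truncated covariance.
Section \ref{sec:gauss} introduces the Gaussian martingale and contains the exact computations.
In Section \ref{sec:main} we estimate the variational problem and deduce the two theorems.
The Appendix collects the probabilistic tools.

\section{Function spaces and estimates of kernels}\label{sec:spaces}

Let $\Lambda=({\mathbb R}/2\pi{\mathbb Z})^3$ with the Lebesgue measure, and fix $m_0>0$ and $\lambda>0$.
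Functions on $\Lambda$ are real-valued, $\langle\cdot,\cdot\rangle$ is the pairing of $L^2=L^2(\Lambda)$, and $\widehat f(k)=\int_\Lambda f(x)e^{-\sqrt{-1}k\cdot x}dx$ for $k\in{\mathbb Z}^3$.
Since $\widehat{fg}=(2\pi)^{-3}\widehat f*\widehat g$, trigonometric polynomials $f,g$ with $\widehat f,\widehat g\geq0$ satisfy
\begin{equation}\label{eq:pos}
0\leq\widehat{fg}\leq g(0)\sup\widehat f .
\end{equation}

Let $\Delta_j$, $j\geq-1$, be the Littlewood-Paley blocks.
Their symbols are even, take values in $[0,1]$, and are supported in $\{|k|<4/3\}$ for $j=-1$ and in $\{3/4\leq2^{-j}|k|\leq8/3\}$ for $j\geq0$.
The Besov space $B_p^s=B_{p,\infty}^s$ has the norm $\sup_j2^{js}\|\Delta_jf\|_{L^p}$.
The embedding $B_\infty^s\subset B_p^s$ is continuous, and $B_\infty^s\subset B_\infty^{s'}$ is compact for $s'<s$ (see \cite{BCD}).
These spaces will only be needed in Theorem \ref{thm:main}.

Set $A_0=\emptyset$ and $A_j=\{k\in{\mathbb Z}^3;\max_a|k_a|<2^j\}$ for $j\geq1$.
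Let $\Pi_j$ be the projection onto the frequencies in $A_j$, and $\pi_j=\Pi_j-\Pi_{j-1}$.
We shall use the theorem of M.~Riesz on square partial sums (Section 4.1 in \cite{Gr}) and the Bernstein-Nikol'skii inequality (Section 3.3 in \cite{ST}): with $C$ independent of $j$ and $f$,
\begin{align}
\label{eq:riesz} \|\Pi_jf\|_{L^4}&\leq C\|f\|_{L^4},\\
\label{eq:bern} \|f\|_{L^q}&\leq C2^{3j(1/p-1/q)}\|f\|_{L^p}\quad\mbox{if }f=\Pi_jf,\ 1\leq p\leq q\leq\infty .
\end{align}

The cut-offs and the counterterms are those of \cite{AK}.
For $i=1,2$ let $\psi^{(i)}$ be a nonincreasing function on $[0,\infty)$, equal to $1$ on $[0,i]$ and to $0$ on $[2i,\infty)$, and assume that $\psi^{(1)}$ is smooth.
For $N\in{\mathbb N}$ let $P_N^{(i)}$ be the Fourier multiplier with symbol $\psi_N^{(i)}(k)=\prod_{a=1}^3\psi^{(i)}(2^{-N}|k_a|)$.
Note that $P_N^{(i)}=P_N^{(i)}\Pi_{N+2}$.
Let $\tilde\mu_0$ be the centered Gaussian measure on ${\mathcal D}'(\Lambda)$ with covariance $\cC=[2(-\triangle+m_0^2)]^{-1}$.
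Let $G$ be the convolution kernel of $(P_N^{(1)})^2\cC$, so that
\[
\widehat G(k)=\gamma(k):=\frac{\psi_N^{(1)}(k)^2}{2\omega(k)},\qquad \omega(k):=|k|^2+m_0^2 .
\]
The renormalization constants are $C_1^{(N)}=G(0)$ and
\[
C_2^{(N)}=\frac1{2(2\pi)^6}\sum_{l_1+l_2+l_3=0}\frac{\psi_N^{(1)}(l_1)^2\psi_N^{(1)}(l_2)^2\psi_N^{(1)}(l_3)^2}{\omega(l_1)\omega(l_2)\,[\omega(l_1)+\omega(l_2)+\omega(l_3)]} .
\]
Averaging the summand over the permutations of $(l_1,l_2,l_3)$ replaces its denominator by $3\omega(l_1)\omega(l_2)\omega(l_3)$. Therefore
\begin{equation}\label{eq:C2}
C_2^{(N)}=\frac43\,\widehat{G^3}(0).
\end{equation}

Throughout, $C$ denotes a positive constant which may change from line to line.
It may depend on $m_0$, $\lambda$, $\psi^{(1)}$ and on exponents $q$, $\varepsilon$ appearing in the formula, but on nothing else. In particular, it never depends on $N$.

\begin{lem}\label{lem:G3}
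For $k\in{\mathbb Z}^3$ we have $|\widehat{G^3}(k)-\widehat{G^3}(0)|\leq C|k|^{1/3}$.
\end{lem}

\begin{proof}
On ${\mathbb R}^3$ we have $\gamma(\xi)\leq C(1+|\xi|)^{-2}$ and $|\nabla\gamma(\xi)|\leq C(1+|\xi|)^{-3}$, because $|\nabla\psi_N^{(1)}|\leq C2^{-N}$ and $|\xi|\leq C2^N$ on the support of $\psi_N^{(1)}$.
For $k\neq0$ it follows that
\[
|\gamma(l+k)-\gamma(l)|\leq C|k|^{1/3}\left\{(1+|l|)^{-7/3}+(1+|l+k|)^{-7/3}\right\}.
\]
Indeed, use the mean value theorem if $|l|\geq2|k|$, and bound the two terms on the left separately otherwise.
Hence $\|\gamma(\cdot+k)-\gamma\|_{\ell^{4/3}}\leq C|k|^{1/3}$.
Young's inequality gives $\|\gamma*\gamma\|_{\ell^4}\leq\|\gamma\|_{\ell^{8/5}}^2\leq C$.
Since $\widehat{G^3}=(2\pi)^{-6}\gamma*\gamma*\gamma$, H\"older's inequality finishes the proof.
\end{proof}

\section{The Gaussian martingale and its Wick powers}\label{sec:gauss}

Fix $N$ and an integer $n\geq N+2$.
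Let $(B_s)_{s\in[0,n]}$ be a standard Brownian motion in the finite-dimensional space $H=\Pi_nL^2$.
Let $(\cF_s)$ be its augmented filtration and $E_s=E[\,\cdot\,|\cF_s]$.
The parameter $s$ is a logarithmic scale, unrelated to the time in (\ref{eq:formal}).
For a random function $F$ on $\Lambda$ we write
\[
\bE[F]=E\left[\int_\Lambda F(x)\,dx\right],\qquad\|F\|_q=\bE[|F|^q]^{1/q},\quad q\in[1,\infty).
\]

For $s\in(j-1,j]$, $j=1,\dots,n$, put $\sigma_s=\cC^{1/2}\pi_j$ and $J_s=P_N^{(1)}\sigma_s$.
Then $\int_0^n\sigma_s\,dB_s$ has the law of $\Pi_n\phi$ under $\tilde\mu_0$, and $\|J_s\|_{L^2\to L^2}\leq C2^{-s}$.
Let $\dot G_s$ be the convolution kernel of $J_s^2$, and define
\[
Z_s=\int_0^sJ_r\,dB_r,\qquad G_s=\int_0^s\dot G_r\,dr,\qquad Z_s^{(m)}(x)=\wick{Z_s(x)^m}.
\]
Thus $E[Z_s(x)Z_r(y)]=G_{s\wedge r}(x-y)$, $G_n=G$ and $G_j(0)\leq C2^j$.
The Wick powers $Z_s^{(m)}$ are martingales (see Appendix \ref{app:wick}).
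We abbreviate $Z=Z_n$ and $Z^{(m)}=Z_n^{(m)}$, and note that $Z_j=\Pi_jZ$ for integers $j$.

A \emph{drift} is a progressively measurable $H$-valued process $u$ with $\|u\|^2:=(u,u)<\infty$, where $(u,v):=E[\int_0^n\langle u_s,v_s\rangle ds]$.
For a drift $u$ and a random function $F$ with $\|F\|_2<\infty$, set
\[
Iu=\int_0^nJ_su_s\,ds,\qquad(I^*F)_s=J_sE_sF .
\]
Then $\bE[F\,Iu]=(I^*F,u)$.
Since $\pi_jIu=\int_{j-1}^jJ_su_s\,ds$, the function $\Pi_jIu$ is $\cF_j$-measurable, and
\begin{equation}\label{eq:I}
\begin{gathered}
\|\pi_jIu\|_2\leq C2^{-j}\|u\|,\qquad\|\pi_jII^*F\|_2\leq C2^{-2j}\|E_jF\|_2,\\
\|\pi_jII^*F\|_4\leq C2^{-5j/4}\|E_jF\|_4 .
\end{gathered}
\end{equation}
For the last bound we used $\|J_s^2\|_{L^2\to L^4}\leq C2^{3j/4}2^{-2j}$ for $s\in(j-1,j]$, which follows from (\ref{eq:bern}).

\begin{lem}\label{lem:Y}
Let $Y=-2\lambda II^*Z^{(3)}$. Then $\|Y-\Pi_jY\|_q\leq C2^{-j/2}$ for $j\geq0$ and $q\in[2,\infty)$.
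\end{lem}

\begin{proof}
By (\ref{eq:I}), $\|\pi_iY\|_2\leq C2^{-2i}\|Z_i^{(3)}\|_2\leq C2^{-i/2}$.
The random variable $\pi_iY(x)$ lies in the third Wiener chaos, and its variance does not depend on $x$, by translation invariance.
Hence $\|\pi_iY\|_q\leq C2^{-i/2}$ by (\ref{eq:hyper}). Now sum over $i>j$.
\end{proof}

To each $j\in\{1,\dots,n\}$ we attach the coarser scale
\[
j'=\lfloor0.6\,j\rfloor\leq j-1,
\]
and for $m=1,2,3$ we define
\[
D_j^{(m)}=\wick{(Z_j-Z_{j'})^m}-\wick{(Z_{j-1}-Z_{j'})^m}.
\]
This random function is $\cF_j$-measurable and \emph{independent of $\cF_{j'}$}, and $E_{j-1}D_j^{(m)}=0$.
Since $G_j(0)\leq C2^j$, Gaussian scaling gives
\begin{equation}\label{eq:size}
E\big[|Z_j^{(m)}(x)|^q\big]^{1/q}+E\big[|D_j^{(m)}(x)|^q\big]^{1/q}\leq C2^{mj/2},\quad x\in\Lambda .
\end{equation}
The binomial formula (\ref{eq:binom}) gives
\begin{equation}\label{eq:incr}
\begin{aligned}
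Z_j-Z_{j-1}&=D_j^{(1)},\\
Z_j^{(2)}-Z_{j-1}^{(2)}&=D_j^{(2)}+2D_j^{(1)}Z_{j'},\\
Z_j^{(3)}-Z_{j-1}^{(3)}&=D_j^{(3)}+3D_j^{(2)}Z_{j'}+3D_j^{(1)}Z_{j'}^{(2)} .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:orth}
Let $F$ be $\cF_{j'}$-measurable and $\tilde F$ be $\cF_{i'}$-measurable, with $\|F\|_2,\|\tilde F\|_2<\infty$. Then
\[
\big(I^*(D_j^{(m)}F),\,I^*(D_i^{(l)}\tilde F)\big)=
\begin{cases}\bE\big[F\,(\Gamma_j^{(m)}*\tilde F)\big],&(i,l)=(j,m),\\0,&(i,l)\neq(j,m),\end{cases}
\]
where
\[
\Gamma_j^{(m)}=m!\int_{j-1}^n\dot G_s\left\{(G_{s\wedge j}-G_{j'})^m-(G_{j-1}-G_{j'})^m\right\}ds .
\]
Moreover, $0\leq\widehat{\Gamma}_j^{(m)}\leq C2^{(m-2)j}$.
\end{prop}

\begin{proof}
The inner product equals
\[
\int_0^n\!\int_\Lambda\!\int_\Lambda\dot G_s(x-y)\,E\Big[E_s(D_j^{(m)}F)(x)\;E_s(D_i^{(l)}\tilde F)(y)\Big]dx\,dy\,ds .
\]
The first factor in the expectation vanishes for $s\leq j-1$. For $s\geq j-1$ it is the value at $x$ of
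\[
F\left\{\wick{(Z_{s\wedge j}-Z_{j'})^m}-\wick{(Z_{j-1}-Z_{j'})^m}\right\}.
\]
If $i<j$, this factor is annihilated by $E_{j-1}$, while the second factor is $\cF_{j-1}$-measurable. So the expectation is zero, and likewise if $i>j$.
If $i=j$, the Wick powers are independent of $(F,\tilde F)$, and (\ref{eq:wickcov}) gives the stated value.

The brace in the definition of $\Gamma_j^{(m)}$ is a polynomial with nonnegative coefficients in $G_{s\wedge j}-G_{j-1}$ and $G_{j-1}-G_{j'}$.
Hence its Fourier coefficients are nonnegative. Its value at $0$ is at most $G_j(0)^m\leq C2^{mj}$.
The Fourier coefficients of $\dot G_s$ lie in $[0,C2^{-2s}]$, so the last assertion follows from (\ref{eq:pos}).
\end{proof}

The next proposition is the only place where the value of $C_2^{(N)}$ matters.

\begin{prop}\label{prop:R}
Let $R$ be the Fourier multiplier with symbol
\[
R(k)=\frac12C_2^{(N)}-\sum_{1\leq j\leq n;\ k\in A_{j'}}\widehat\Gamma_j^{(2)}(k).
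\]
Then $|R(k)|\leq C2^{i/3}$ for $i\geq1$ and $k\in A_i$.
\end{prop}

\begin{proof}
Expanding the squares in $\Gamma_j^{(2)}$ and telescoping, we find
\[
\sum_{j=1}^n\big(\Gamma_j^{(2)}+4G_{j'}\Gamma_j^{(1)}\big)=2\sum_{j=1}^n\int_{j-1}^n\dot G_s(G_{s\wedge j}^2-G_{j-1}^2)\,ds=2\int_0^n\dot G_sG_s^2\,ds=\frac23G^3 .
\]
Together with (\ref{eq:C2}) this gives
\[
R(k)=\frac23\big(\widehat{G^3}(0)-\widehat{G^3}(k)\big)+\sum_{j;\ k\notin A_{j'}}\widehat\Gamma_j^{(2)}(k)+4\sum_j\widehat{G_{j'}\Gamma_j^{(1)}}(k).
\]
The first term is bounded in absolute value by $C2^{i/3}$, by Lemma \ref{lem:G3}.
In the second term $j'<i$, so there are at most $2i$ summands, each bounded by $C$.
In the third term the $j$th summand is bounded by $C2^{j'}2^{-j}\leq C2^{-0.4j}$, by (\ref{eq:pos}).
\end{proof}

\section{Construction of the limit measure and the stationary flow}\label{sec:main}

Define
\[
U_N(\phi)=\int_\Lambda\left\{\frac\lambda4(P_N^{(1)}\phi)^4-\frac{3\lambda}2\big(C_1^{(N)}-3\lambda C_2^{(N)}\big)(P_N^{(1)}\phi)^2\right\}dx,
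\]
and let $\mu_N$ be the probability measure proportional to $e^{-2U_N(\phi)}\tilde\mu_0(d\phi)$.
Let $W$ be a cylindrical Wiener process on $L^2$, and let $\tilde X^N$ solve
\begin{equation}\label{eq:SPDE}
\begin{aligned}
d\tilde X_t^N&=dW_t-(-\triangle+m_0^2)\tilde X_t^N\,dt\\
&\quad-\lambda P_N^{(1)}\left\{(P_N^{(1)}\tilde X_t^N)^3-3\big(C_1^{(N)}-3\lambda C_2^{(N)}\big)P_N^{(1)}\tilde X_t^N\right\}dt,
\end{aligned}
\end{equation}
where $\tilde X_0^N$ has law $\mu_N$ and is independent of $W$.
The approximating processes are $X^N=P_N^{(2)}\tilde X^N$.

\begin{rem}
The equation (\ref{eq:SPDE}), its constants and $\tilde\mu_0$ are exactly those of \cite{AK}.
There $\mu_N$ serves as the invariant measure of (\ref{eq:SPDE}), but its density is printed as $e^{-U_N}$.
With these normalizations of $W$ and $\tilde\mu_0$, invariance requires the exponent $-2U_N$, as the next proof shows. We have corrected this factor.
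\end{rem}

\begin{prop}\label{prop:time}
The solution $\tilde X^N$ is global and stationary. For $h\in L^2$, $q\in[1,\infty)$ and $s,t\geq0$,
\[
E\big[|\langle X_t^N-X_s^N,h\rangle|^q\big]^{1/q}\leq C|t-s|^{1/2}\|h\|_{L^2}.
\]
\end{prop}

\begin{proof}
The process $x=\Pi_{N+2}\tilde X^N$ solves $dx_t=d\Pi_{N+2}W_t-\nabla V(x_t)dt$ in $\Pi_{N+2}L^2$, where
\[
V(x)=\frac12\langle x,(-\triangle+m_0^2)x\rangle+U_N(x).
\]
The function $\langle x,\nabla V(x)\rangle$ is bounded below, and the law of $x_0$ is proportional to $e^{-2V(x)}dx$.
The remaining modes of $\tilde X^N$ form an independent stationary Ornstein-Uhlenbeck process.
Since $\langle X_t^N,h\rangle=\langle x_t,P_N^{(2)}h\rangle$, the assertions follow from Proposition \ref{prop:LZ}.
\end{proof}

We turn to the proof of (\ref{eq:introbound}), in the setting of Section \ref{sec:gauss}.
The cost of a drift $u$ in the variational formula is
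\[
\fV(u)=E\left[2U_N\left(\int_0^n\sigma_s(dB_s+u_s\,ds)\right)\right]+\frac12\|u\|^2 .
\]
Write $S=Iu$, and call $u$ \emph{admissible} if $\|S\|_4<\infty$. All other drifts have $\fV(u)=+\infty$.
For admissible $u$, expanding the polynomial at $Z+S$ gives
\begin{equation}\label{eq:cost}
\begin{aligned}
\fV(u)&=c+\lambda\bE\big[2Z^{(3)}S+3Z^{(2)}S^2+2ZS^3\big]\\
&\quad+9\lambda^2C_2^{(N)}\|Z+S\|_2^2+\frac\lambda2\|S\|_4^4+\frac12\|u\|^2,
\end{aligned}
\end{equation}
where $c$ does not depend on $u$.
We put $S_j=\Pi_jS$ and define
\[
M=\sum_{j=1}^nD_j^{(2)}S_{j'},\qquad w=\lambda I^*(2Z^{(3)}+6M),\qquad v=u+w .
\]
Since $D_i^{(2)}$ is independent of $S_{i'}$, (\ref{eq:size}) implies
\begin{equation}\label{eq:M}
\|E_jM\|_q\leq\sum_{i=1}^j\|D_i^{(2)}S_{i'}\|_q\leq C2^j\max_{i<j}\|S_i\|_q,\qquad q=2,4 .
\end{equation}
With $Y$ as in Lemma \ref{lem:Y}, which does not depend on $u$, we have
\begin{equation}\label{eq:K}
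S=Y+K,\qquad K:=Iv-6\lambda II^*M .
\end{equation}
We also write $Y_j=\Pi_jY$ and $K_j=\Pi_jK$.
All errors will be measured by
\[
\fX=1+\|v\|^2+\|S\|_4^4 .
\]
For two functions $a,b$ of $u$, the notation $a\simeq b$ means that there is a real number $c$ such that
\[
|a(u)-b(u)-c|\leq C\fX^{39/40}\quad\mbox{for all admissible }u .
\]
The number $c$ may depend on $N$ and $n$. It will cancel against the normalizing constant of $\mu_N$, so we never estimate it.

\begin{lem}\label{lem:reg}
Let $\rho=40/19$. For admissible $u$ and $0\leq j\leq n$,
\begin{align*}
\|S_j\|_4&\leq C\fX^{1/4},&\|K-K_j\|_2&\leq C2^{-j}\fX^{1/2},\\
\|S-S_j\|_\rho&\leq C2^{-0.5j}\fX^{19/40},&\|K-K_j\|_\rho&\leq C2^{-0.9j}\fX^{19/40}.
\end{align*}
\end{lem}

\begin{proof}
The bound on $S_j$ follows from (\ref{eq:riesz}).
By (\ref{eq:K}), (\ref{eq:I}) and (\ref{eq:M}) we have $\|\pi_iK\|_2\leq C2^{-i}(\|v\|+\|S\|_2)$. Summing over $i>j$ gives the bound on $\|K-K_j\|_2$.
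Next, $\|K-K_j\|_4\leq\|S-S_j\|_4+\|Y-Y_j\|_4\leq C\fX^{1/4}$.
The bound on $\|K-K_j\|_\rho$ now follows from $\|\cdot\|_\rho\leq\|\cdot\|_2^{0.9}\|\cdot\|_4^{0.1}$.
Adding the bound of Lemma \ref{lem:Y} gives the one on $\|S-S_j\|_\rho$.
\end{proof}

\begin{lem}\label{lem:freeze}
$\bE\big[3Z^{(2)}S^2+2ZS^3\big]\simeq6\,\bE[MS]$.
\end{lem}

\begin{proof}
Let $\delta_j=Z_j^{(2)}-Z_{j-1}^{(2)}$ and
\[
L_j=1+\Pi_{j-1}-2\Pi_{j'},\quad Q_j=S^2+SS_{j-1}+S_{j-1}^2-3S_{j'}^2,\quad F_j=S_{j'}^2+2Z_{j'}S_{j'} .
\]
The functions $\delta_j$, $D_j^{(1)}$ and $D_j^{(2)}$ are annihilated by $E_{j-1}$, and $D_j^{(2)}=\delta_j-2D_j^{(1)}Z_{j'}$ by (\ref{eq:incr}). Hence
\begin{align*}
&\bE\big[3Z^{(2)}S^2+2ZS^3-6MS\big]\\
&=\sum_{j=1}^n\bE\Big[3\delta_j(S^2-S_{j-1}^2)+2D_j^{(1)}(S^3-S_{j-1}^3)-6D_j^{(2)}S_{j'}(S-S_{j-1})\Big]\\
&=\sum_{j=1}^n\bE\Big[(S-S_{j-1})\big\{3\delta_j\,L_jS+D_j^{(1)}(2Q_j+6F_j)\big\}\Big].
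\end{align*}
We insert $S=Y+K$ in $S-S_{j-1}$, and then also in $L_jS$ where it multiplies $Y-Y_{j-1}$.
The term $\bE[(Y-Y_{j-1})\delta_jL_jY]$ does not depend on $u$. Five terms remain.

Note that $L_j=2(1-\Pi_{j'})-(1-\Pi_{j-1})$ and
\[
|Q_j|\leq C(|S-S_{j'}|+|S-S_{j-1}|)(|S|+|S_{j-1}|+|S_{j'}|).
\]
Therefore Lemma \ref{lem:reg} and (\ref{eq:size}) give
\begin{align*}
\|L_jK\|_\rho&\leq C2^{-0.54j}\fX^{19/40},&\|L_jS\|_\rho&\leq C2^{-0.3j}\fX^{19/40},\\
\|Q_j\|_{4/3}&\leq C2^{-0.3j}\fX^{3/4},&\|Q_j\|_2+\|F_j\|_2&\leq C2^{0.3j}\fX^{1/2}.
\end{align*}
We apply H\"older's inequality, with the norm $\|\cdot\|_\rho$ on $K-K_{j-1}$ and the norm $\|\cdot\|_{40}$ on $Y-Y_{j-1}$, $\delta_j$ and $D_j^{(1)}$:
\begin{align*}
\big|\bE[(Y-Y_{j-1})\,\delta_j\,L_jK]\big|&\leq C2^{(-0.5+1-0.54)j}\fX^{19/40},\\
\big|\bE[(K-K_{j-1})\,\delta_j\,L_jS]\big|&\leq C2^{(-0.9+1-0.3)j}\fX^{38/40},\\
\big|\bE[(K-K_{j-1})\,D_j^{(1)}(2Q_j+6F_j)]\big|&\leq C2^{(-0.9+0.5+0.3)j}\fX^{39/40},\\
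\big|\bE[(Y-Y_{j-1})\,D_j^{(1)}Q_j]\big|&\leq C2^{(-0.5+0.5-0.3)j}\fX^{3/4}.
\end{align*}
In the fifth term $F_j$ is $\cF_{j'}$-measurable, so $Y_{j-1}$ does not contribute. By the definition of $Y$, (\ref{eq:incr}) and Proposition \ref{prop:orth},
\begin{align*}
\big|\bE[(Y-Y_{j-1})\,D_j^{(1)}F_j]\big|&=2\lambda\big|\big(I^*Z^{(3)},I^*(D_j^{(1)}F_j)\big)\big|\\
&=6\lambda\big|\bE\big[F_j\,(\Gamma_j^{(1)}*Z_{j'}^{(2)})\big]\big|\leq C2^{(0.3-1+0.6)j}\fX^{1/2}.
\end{align*}
Each of the five bounds is at most $C2^{-0.04j}\fX^{39/40}$, which is summable in $j$.
\end{proof}

\begin{lem}\label{lem:mass}
$9\lambda^2C_2^{(N)}\|Z+S\|_2^2\simeq\frac12\|w\|^2$.
\end{lem}

\begin{proof}
Let $\Phi=Z+S$. By (\ref{eq:incr}),
\[
2Z^{(3)}+6M=\sum_{j=1}^n\Big(2D_j^{(3)}+6D_j^{(2)}\,\Pi_{j'}\Phi+6D_j^{(1)}Z_{j'}^{(2)}\Big).
\]
By Proposition \ref{prop:orth}, the images of these $3n$ terms under $I^*$ are orthogonal. Only the terms containing $\Phi$ depend on $u$.
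Hence, with $c$ independent of $u$,
\[
\frac12\|w\|^2=c+18\lambda^2\sum_{j=1}^n\bE\big[\Pi_{j'}\Phi\,(\Gamma_j^{(2)}*\Pi_{j'}\Phi)\big]=c+9\lambda^2C_2^{(N)}\|\Phi\|_2^2-18\lambda^2\bE[\Phi\,R\Phi].
\]
Since $\Phi=(Z+Y)+K$ and $R$ is symmetric,
\[
\bE[\Phi\,R\Phi]=\bE[(Z+Y)\,R(Z+Y)]+\bE[(2Z+Y+S)\,RK].
\]
The first term does not depend on $u$.
By Proposition \ref{prop:R} and Lemmas \ref{lem:Y} and \ref{lem:reg}, the second is bounded in absolute value by
\[
C\sum_{i=1}^n2^{i/3}\|\pi_i(2Z+Y+S)\|_2\|\pi_iK\|_2\leq C\sum_{i=1}^n2^{(1/3+1/2-1)i}\fX^{3/4}\leq C\fX^{3/4}. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:cost}
$\fV(u)\simeq\frac12\|v\|^2+\frac\lambda2\|S\|_4^4$.
\end{prop}

\begin{proof}
We have $\lambda\bE[(2Z^{(3)}+6M)S]=(w,u)$. So (\ref{eq:cost}) and Lemmas \ref{lem:freeze} and \ref{lem:mass} give
\[
\fV(u)\simeq(w,u)+\frac12\|w\|^2+\frac\lambda2\|S\|_4^4+\frac12\|u\|^2=\frac12\|v\|^2+\frac\lambda2\|S\|_4^4 . \qedhere
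\]
\end{proof}

\begin{lem}\label{lem:trial}
There is an admissible drift for which $v=0$ and $\|S\|_4\leq C$.
\end{lem}

\begin{proof}
For $s\in(j-1,j]$,
\[
w_s=\lambda J_sE_s\Big[2Z^{(3)}+6\sum_{i\leq j}D_i^{(2)}S_{i'}\Big]
\]
involves $u$ only through its restriction to $[0,j-1]$.
We can therefore define $u=-w$ on the intervals $(j-1,j]$ one after another.
By induction $u_s$ has moments of all orders, bounded in $s$, so $u$ is an admissible drift.
As $v=0$, (\ref{eq:K}), Lemma \ref{lem:Y}, (\ref{eq:I}) and (\ref{eq:M}) give
\[
\|\pi_jS\|_4\leq C2^{-j/2}+C2^{-j/4}\max_{i<j}\|S_i\|_4 .
\]
Thus $a_j=1+\max_{i\leq j}\|S_i\|_4$ satisfies $a_0=1$ and $a_j\leq(1+C2^{-j/4})a_{j-1}$. Hence $a_n\leq C$.
\end{proof}

We can now prove the uniform estimate.

\begin{thm}\label{thm:laplace}
For all $N\in{\mathbb N}$ and all trigonometric polynomials $h$,
\[
\int e^{\langle\phi,h\rangle}\mu_N(d\phi)\leq Ce^{\langle h,\cC h\rangle}.
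\]
Consequently, $\big(\int|\langle\phi,h\rangle|^q\mu_N(d\phi)\big)^{1/q}\leq C\langle h,\cC h\rangle^{1/2}$ for $q\in[1,\infty)$.
\end{thm}

\begin{proof}
Choose $n\geq N+2$ with $h\in\Pi_nL^2$.
The deterministic drift $\sigma h=(\sigma_sh)_s$ satisfies $\|\sigma h\|^2=\langle h,\cC h\rangle$.
Since $U_N$ is a polynomial on $H$ which is bounded below, Theorem \ref{thm:BD} applies and gives
\[
\ell(h):=\log\int e^{\langle\phi,h\rangle-2U_N(\phi)}\tilde\mu_0(d\phi)=\sup_{u\ {\rm admissible}}\big\{(u,\sigma h)-\fV(u)\big\}.
\]
Both $Z^{(3)}$ and $M$ are centered, so $(w,\sigma h)=0$. Hence
\[
(u,\sigma h)=(v,\sigma h)\leq\frac14\|v\|^2+\langle h,\cC h\rangle .
\]
Let $c$ be the number implicit in Proposition \ref{prop:cost}. Since $\lambda>0$ and $39/40<1$,
\[
\ell(h)\leq\langle h,\cC h\rangle-c+\sup_u\Big\{C\fX^{39/40}-\frac14\|v\|^2-\frac\lambda2\|S\|_4^4\Big\}\leq\langle h,\cC h\rangle-c+C .
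\]
With the same $n$, the drift of Lemma \ref{lem:trial} shows that $\ell(0)\geq-c-C$.
Subtracting, we obtain the first assertion.
For the second, apply the first to $\pm h/\langle h,\cC h\rangle^{1/2}$ and use $|y|^q\leq C(e^y+e^{-y})$.
\end{proof}

Theorem \ref{thm:laplace} and Proposition \ref{prop:time} lead to the main result.

\begin{thm}\label{thm:main}
Let $\varepsilon\in(0,1]$ and $p\in[1,\infty]$.
The laws of $\{X^N\}$ are tight on $C([0,\infty);B_p^{-1/2-\varepsilon})$.
Let $X$ be the limit in law, on this space, of a subsequence $\{X^{N(k)}\}$.
Then $X$ is a continuous stationary process in $B_p^{-1/2-\varepsilon}$, and $\{\mu_{N(k)}\}$ converges weakly on $B_p^{-1/2-\varepsilon}$ to a probability measure $\mu$.
This measure is invariant for $X$, that is, $X_t$ has law $\mu$ for every $t\geq0$, and
\[
\int\|\phi\|_{B_\infty^{-1/2-\varepsilon}}^q\,\mu(d\phi)<\infty,\qquad q\in[1,\infty).
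\]
\end{thm}

\begin{proof}
Write $|\cdot|_\varepsilon$ for the norm of $B_\infty^{-1/2-\varepsilon}$. It suffices to consider $q>6/\varepsilon$.
Suppose that a random distribution $\xi$ and a number $a$ satisfy
\begin{equation}\label{eq:block}
E\big[|\Delta_j\xi(x)|^q\big]^{1/q}\leq a\,2^{(1+\varepsilon)j/2},\qquad j\geq-1,\ x\in\Lambda .
\end{equation}
Then (\ref{eq:bern}) gives
\[
E\big[|\xi|_\varepsilon^q\big]\leq C\sum_j2^{-(1/2+\varepsilon)qj+3j}E\big[\|\Delta_j\xi\|_{L^q}^q\big]\leq Ca^q\sum_j2^{(3-\varepsilon q/2)j}\leq Ca^q .
\]

Let $T$ be one of the operators $1$, $P_N^{(2)}$ and $1-P_N^{(2)}$.
Then $\Delta_jT\phi(x)=\langle\phi,h\rangle$ for a trigonometric polynomial $h$ with $|\widehat h|\leq1$, whose frequencies lie in the support of the symbol of $\Delta_j$.
Thus $\langle h,\cC h\rangle\leq C2^j$ and $\|h\|_{L^2}^2\leq C2^{3j}$.
Theorem \ref{thm:laplace} and Proposition \ref{prop:time} yield
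\begin{align*}
E\big[|\Delta_jT\tilde X_t^N(x)|^q\big]^{1/q}&\leq C2^{j/2},\\
E\big[|\Delta_j(X_t^N-X_s^N)(x)|^q\big]^{1/q}&\leq C2^{j/2}\min\{1,2^j|t-s|^{1/2}\}\leq C|t-s|^{\varepsilon/4}2^{(1+\varepsilon)j/2}.
\end{align*}
Moreover, $\Delta_j(1-P_N^{(2)})=0$ for $j<N$.
These are bounds of the form (\ref{eq:block}), and so
\begin{align}
\label{eq:m1} E\big[|X_0^N|_\varepsilon^q\big]+E\big[|\tilde X_0^N|_\varepsilon^q\big]&\leq C,\\
\label{eq:m2} E\big[|X_t^N-X_s^N|_\varepsilon^q\big]&\leq C|t-s|^{\varepsilon q/4},\\
\label{eq:m3} E\big[|\tilde X_0^N-X_0^N|_\varepsilon^q\big]&\leq C2^{-\varepsilon qN/2}.
\end{align}
As $\varepsilon$ is arbitrary in (\ref{eq:m1}), these random variables take their values in the closure of the trigonometric polynomials in $B_\infty^{-1/2-\varepsilon}$, which is separable.

Since $\varepsilon q/4>1$, Kolmogorov's criterion applies to (\ref{eq:m1}) and (\ref{eq:m2}).
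It gives $\alpha>0$ such that, on each bounded time interval, the $\alpha$-H\"older norm of $X^N$ in $B_\infty^{-1/2-\varepsilon}$ has expectation bounded uniformly in $N$.
We use this with $\varepsilon/2$ in place of $\varepsilon$.
The embedding $B_\infty^{-1/2-\varepsilon/2}\subset B_p^{-1/2-\varepsilon}$ is compact, so the Arzel\`a-Ascoli theorem gives the tightness.

A limit $X$ has continuous paths, and it is stationary because each $X^N$ is.
Let $\mu$ be the law of $X_0$.
Since $X_0^{N(k)}$ converges in law to $X_0$ and $\tilde X_0^N$ has law $\mu_N$, (\ref{eq:m3}) shows that $\mu_{N(k)}$ converges weakly to $\mu$.
Finally, $|\cdot|_\varepsilon$ is a supremum of continuous seminorms on $B_p^{-1/2-\varepsilon}$, hence lower semicontinuous. Therefore (\ref{eq:m1}) passes to the limit.
\end{proof}

\begin{rem}
Since $B_\infty^{-1/2-\varepsilon}\subset B_2^{-1/2-\varepsilon}$, the case $p=4/3$, $q=2$ of Theorem \ref{thm:main} contains Theorem 4.19 of \cite{AK}.
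As in that paper, the limit is taken along a subsequence, and its uniqueness is not addressed.
\end{rem}

\begin{rem}
The choice $j'\approx\theta j$ with $\theta=0.6$ comes from two of the five terms in Lemma \ref{lem:freeze}.
The first needs $\theta>1/2$, so that $K_{j'}$ is close enough to $K$.
The fifth needs $\theta<2/3$, so that the frozen field $Z_{j'}$ is small enough.
\end{rem}

\appendix
\section{Appendix}

\subsection{Wick powers}\label{app:wick}

For a centered Gaussian variable $\xi$, the Wick powers are defined by
\[
\exp\Big(z\xi-\frac{z^2}2E[\xi^2]\Big)=\sum_{m\geq0}\frac{z^m}{m!}\,\wick{\xi^m}.
\]
In particular $\wick{\xi^2}=\xi^2-E[\xi^2]$ and $\wick{\xi^3}=\xi^3-3E[\xi^2]\xi$.
We use three standard facts (see Chapters 3 and 5 of \cite{Ja}).
If $(\xi,\eta)$ is a centered Gaussian vector, then
\begin{equation}\label{eq:wickcov}
E[\wick{\xi^m}\,\wick{\eta^l}]=\begin{cases}m!\,E[\xi\eta]^m,&l=m,\\0,&l\neq m.\end{cases}
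\end{equation}
If in addition $\xi$ and $\eta$ are independent, then
\begin{equation}\label{eq:binom}
\wick{(\xi+\eta)^m}=\sum_{l=0}^m\binom ml\,\wick{\xi^l}\,\wick{\eta^{m-l}} .
\end{equation}
Hence the Wick powers of a centered Gaussian process with independent increments are martingales.
Finally, every $F$ in the third Wiener chaos, which is the closed linear span of the Wick cubes, satisfies Nelson's inequality
\begin{equation}\label{eq:hyper}
E[|F|^q]^{1/q}\leq(q-1)^{3/2}E[F^2]^{1/2},\qquad q\in[2,\infty).
\end{equation}

\subsection{The variational formula}

The following formula is due to Bou\'e and Dupuis \cite{BD}.
The version for unbounded functionals stated here is Theorem 1.1 of \cite{HW}, applied to a functional of the path on $[0,n]$; see also \cite{Us}.

\begin{thm}\label{thm:BD}
Let $B$ be a finite-dimensional standard Brownian motion on $[0,n]$, and let $f$ be a measurable function of the path such that $f(B)$ and $e^{f(B)}$ are integrable. Then
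\[
\log E\big[e^{f(B)}\big]=\sup_uE\left[f\Big(B+\int_0^\cdot u_s\,ds\Big)-\frac12\int_0^n|u_s|^2ds\right],
\]
where $u$ runs over the processes which are progressively measurable for the augmented filtration of $B$ and satisfy $E[\int_0^n|u_s|^2ds]<\infty$.
\end{thm}

\subsection{Increments of reversible diffusions}

The next proposition is the simplest case of the decomposition in \cite{LZ}. We include its proof.

\begin{prop}\label{prop:LZ}
Let $V$ be a polynomial on ${\mathbb R}^d$ such that $x\cdot\nabla V(x)$ is bounded below and $e^{-2V}$ is integrable.
Let $\beta$ be a standard Brownian motion in ${\mathbb R}^d$, and let $x_0$ be independent of $\beta$ with density proportional to $e^{-2V}$.
Then the solution of $dx_t=d\beta_t-\nabla V(x_t)dt$ is global and stationary, and
\[
E\big[|(x_t-x_s)\cdot h|^q\big]^{1/q}\leq\kappa_q|t-s|^{1/2}|h|,\qquad h\in{\mathbb R}^d,\ q\in[1,\infty),
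\]
where $\kappa_q$ is the $L^q$-norm of a standard Gaussian variable.
\end{prop}

\begin{proof}
It\^o's formula for $|x_t|^2$ excludes explosion.
Fix $t>0$, and consider on $C([0,t];{\mathbb R}^d)$ the Wiener measure whose initial distribution is the Lebesgue measure.
By Girsanov's theorem and It\^o's formula, the law of $(x_r)_{r\leq t}$ has a density with respect to it, proportional to
\[
\exp\left(-V(x_0)-V(x_t)-\frac12\int_0^t\big(|\nabla V|^2-\triangle V\big)(x_r)\,dr\right).
\]
The reference measure and the density are both invariant under $r\mapsto t-r$, and hence so is this law.
In particular $x_t$ has the law of $x_0$, and stationarity follows from the Markov property.

Time reversal maps
\[
\beta_t=x_t-x_0+\int_0^t\nabla V(x_r)\,dr\quad\mbox{to}\quad\beta_t^*:=x_0-x_t+\int_0^t\nabla V(x_r)\,dr .
\]
So $\beta_t^*$ has the same law as $\beta_t$, and $x_t-x_0=(\beta_t-\beta_t^*)/2$.
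The estimate follows from Minkowski's inequality and stationarity.
\end{proof}

\end{document}
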